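\documentclass[reqno,10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[mathscr]{eucal}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{quest*}{Question}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\sW}{\mathscr{W}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\sB}{\mathscr{B}}
\newcommand{\jones}{\mathbb{J}}
\newcommand{\bV}{\mathbb{V}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\bM}{\mathbb{M}}
\newcommand{\wL}{\mathbf{L}}
\newcommand{\wM}{\mathbf{M}}
\newcommand{\fus}{\mathbin{\dot\otimes}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\qdim}{qdim}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title[Torus knots and simple $\sW$ algebra modules]{Coloured invariants of torus knots are characters of simple $\sW$ algebra modules}
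\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Large colour limits of the invariants of torus knots $T(p,p')$ are known to be related to principal $\sW$ algebras. We show that an exact relation holds before any limit is taken. For every simply-laced Lie algebra, all coprime $p,p'$ and every colour, the invariant of the mirror image of $T(p,p')$ is the character of a simple $\sW$ algebra module of shifted level $-p/p'$, divided by the vacuum character. Conversely, every completely degenerate simple module at this level has the character of a coloured link, namely the torus knot together with its two cores. For non-simply-laced Lie algebras, the knot invariants are twining characters. We also identify the large colour limits, in all types and for all $p,p'$ at least the Coxeter number, with twining characters of minimal models.
\end{abstract}

\maketitle

\section{Introduction}

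This article concerns two families of $q$-series: the quantum invariants of torus knots, and the characters of modules for principal $\sW$ algebras.

Let $\g$ be a finite-dimensional simple Lie algebra with Coxeter number $h$, and let $p,p'$ be coprime positive integers. Colouring the torus knot $T(p,p')$ by the irreducible module of highest weight $\lambda$ gives an invariant $\jones_{T(p,p')}(\lambda)$. We take it un-normalized, with framing $pp'$. Its quotient by its trailing monomial is written $\widehat\jones_{T(p,p')}(\lambda)$.

Minimal models have been turning up in these invariants for some time. Hikami--Kirillov \cite{HK} found the Virasoro ones in the Kashaev invariants. Garoufalidis--Vuong \cite{GV} studied large colour limits in rank $2$. Kanade \cite{Kan1} showed that for symmetric powers in type $\mathrm A$ the limits are $\sW$ algebra characters. See also \cite{HS} for torus links and \cite{GPS} for a physical approach. In \cite{Kan2}, Kanade treated all colours for simply-laced $\g$ and $p,p'\ge h$, assuming a conjecture on weight multiplicities. There the match is obtained by computing both sides, and for non-simply-laced $\g$ the limits are not the expected $\sW$ algebra characters. Among the problems closing that paper is the following.

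\begin{quest*}
Is there a structural reason for principal $\sW$ algebras to appear in the invariants of torus knots?
\end{quest*}

Our answer is that the invariants themselves are $\sW$ algebra characters, provided that one changes the sign of the level. Let $\g$ be simply-laced, and let $\sW^\kappa$ be its universal principal $\sW$ algebra at level $\kappa-h$. For $\kappa=-p/p'$ we prove
\begin{equation}\label{eq:intro}
\jones_{T(p,p')}(\lambda)\big|_{q\to q^{-1}}=\frac{\ch\wL(p\lambda+\rho-\kappa\rho)}{\ch\sW^\kappa},
\end{equation}
where $\wL(\gamma)$ is the \emph{simple} module of highest weight $\gamma$. This holds for every $\lambda$, with no lower bound on $p,p'$ and no correcting factors. For instance, the Jones polynomial of the trefoil comes from the simple Virasoro module of central charge $26$ and conformal weight $-4$.

The mechanism is easy to describe. The Rosso--Jones formula \cite{RJ,Mor} has two steps: an Adams operation, and an evaluation with a fractional twist. The first step is Lusztig's quantum Frobenius pullback \cite{Lus89}, which produces a simple module for the affine Lie algebra. The second step is Drinfeld--Sokolov reduction.

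Formula \eqref{eq:intro} is a special case of our main result, Theorem \ref{thm:main}. A simple module is called \emph{completely degenerate} if its highest weight is $\mu+\rho-\kappa(\nu+\rho)$ with $\mu,\nu$ dominant integral. We show that the character of every such module is the invariant of a three-component link, made of $T(p,p')$ and the cores of the two solid tori that it separates. Read as a statement about $\sW$ algebras, this is a Steinberg tensor product formula with three factors.

Non-simply-laced Lie algebras enter through diagram automorphisms. Each of them is the orbit Lie algebra of a simply-laced $\g$ with an automorphism $\sigma$. Theorem \ref{thm:twining} says that its torus knot invariants are obtained by inserting $\sigma$ in the two traces in \eqref{eq:intro}. So the relevant $\sW$ algebra is that of the unfolded Lie algebra.

Finally we return to positive level. Theorem \ref{thm:limits} identifies the large colour limits for every simple Lie algebra and all $p,p'\geq h$. It needs the multiplicity conjecture of \cite{Kan2}, of which we include a short proof. Proposition \ref{prop:positive} shows which simple modules are present at a finite colour, and why only one of them survives in the limit.

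The closest precedent for \eqref{eq:intro} known to us is due to Etingof--Gorsky--Losev \cite{EGL}. They obtained coloured HOMFLY polynomials of torus knots from simple modules for rational Cherednik algebras of type $\mathrm A$, whose characters are also governed by Adams operations. Our proofs rest on deep published results: the character formulas of Kashiwara--Tanisaki and Arakawa, Xi's factorization theorem, and the Kazhdan--Lusztig tensor product. We begin by recalling what we need.

\section{Preliminaries on affine Lie algebras}

From now on $\g$ is simple and simply-laced, of rank $\ell$ and Coxeter number $h$.

\subsection{Weights and alcoves}
We write $P\supseteq Q$ for the weight and root lattices, $P_+$ for the dominant weights, $\alpha_i$ for the simple roots and $\rho$ for the Weyl vector. Roots have squared length $2$. The Weyl group $W$ has sign character $\varepsilon$ and longest element $w_0$, and $\lambda^*=-w_0\lambda$. The irreducible module $V_\lambda$ has character $\chi_\lambda=\sum_\xi m_\lambda(\xi)e^\xi$. We put
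\[
\sD=\sum_{w\in W}\varepsilon(w)e^{w\rho},\qquad
\theta_\lambda=q^{(\lambda,\lambda+2\rho)/2},\qquad
\qdim e^\xi=q^{(\xi,\rho)},
\]
and $\psi_s(e^\xi)=e^{s\xi}$ for rational $s$. A weight $\mu\in P_+$ is \emph{$p$-restricted} if $(\mu,\alpha_i)<p$ for all $i$.

The groups $W_a=W\ltimes Q$ and $\widetilde W=W\ltimes P$ act on $P\otimes\mathbb R$, and $t_\xi$ denotes translation by $\xi$. Let $A_+$ be the fundamental alcove, let $A_0=-A_+$, and let
\[
\Pi=\{x\mid 0<(x,\alpha_i)<1\text{ for all }i\}.
\]
For a point $x$ we write $x^\pm=x\pm u\rho$ with $u>0$ sufficiently small. Each of $x^\pm$ lies in an open alcove.

\subsection{Kazhdan--Lusztig elements}
Give $\widetilde W$ the length function and Bruhat order determined by $A_0$. For $w\in\widetilde W$ define
\[
c_w=\sum_y c_w(y)\,y=\sum_{y\le w}(-1)^{\len(w)-\len(y)}P_{y,w}(1)\,y\ \in\ZZ[\widetilde W],
\]
where $P_{y,w}$ are the Kazhdan--Lusztig polynomials. We have $c_{w^{-1}}(y^{-1})=c_w(y)$, and $sc_w=-c_w$ if $s$ is a simple reflection with $sw<w$.

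Let $\sB=\{d\in\widetilde W\mid dA_0\subseteq-\Pi\}$. For $d\in\sB$ the alcove $w_0dA_0\subseteq\Pi$ is dominant, so
\begin{equation}\label{eq:anti}
x\,c_{w_0d}=\varepsilon(x)\,c_{w_0d}\qquad(x\in W).
\end{equation}
We regard $\chi_\lambda$ as the central element $\sum m_\lambda(\xi)t_\xi$ of $\ZZ[\widetilde W]$.

\begin{thm}[Xi \cite{Xi}, see also \cite{Bla}]\label{thm:Xi}
For $d,f\in\sB$ and $\lambda\in P_+$,
\[
c_{f^{-1}t_\lambda w_0d}=\frac{\varepsilon(w_0)}{|W|}\;c_{f^{-1}w_0}\,\chi_\lambda\,c_{w_0d}.
\]
\end{thm}

This is the factorization of Kazhdan--Lusztig basis elements in the lowest two-sided cell. To obtain it from \cite[Cor.\ 4.2]{Bla}, set the Hecke parameter to $1$, twist by the sign character of $\widetilde W$, and apply $x\mapsto-x$ to change the base alcove. The case $d=f=1$ is due to Lusztig \cite{Lus83}.

\subsection{Diagram automorphisms}\label{sec:orbit}
Let $\sigma$ be a diagram automorphism of $\g$, of order $r$. We allow $\sigma=1$, and we exclude the non-trivial automorphism of $\mathrm A_{2n}$. The nodes in each $\sigma$-orbit are then pairwise orthogonal.

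The \emph{orbit Lie algebra} $\g_\sigma$ \cite{FSS} has as simple roots the orbit sums of the $\alpha_i$. Its weight lattice, root lattice and Weyl group are the fixed points $P^\sigma$, $Q^\sigma$ and $W^\sigma$. Its Weyl vector is $\rho$, and its Coxeter number is again $h$. For $\sigma\ne1$ the possibilities are:
\[
\begin{array}{c|cccc}
\g&\mathrm A_{2n-1}&\mathrm D_{n+1}&\mathrm E_6&\mathrm D_4\\ \hline
\g_\sigma&\mathrm B_n&\mathrm C_n&\mathrm F_4&\mathrm G_2
\end{array}
\]
So every simple Lie algebra is some $\g_\sigma$. We write $\chi^\sigma_\mu$, $m^\sigma_\mu$, $\sD^\sigma$, $\varepsilon^\sigma$ for the objects attached to $\g_\sigma$. We keep the bilinear form of $\g$, so that short roots of $\g_\sigma$ have squared length $2$. The variable called $q$ in \cite{Kan2} is therefore our $q^r$.

If $\mu\in P^\sigma_+$, then $\sigma$ acts on $V_\mu$ fixing the highest weight vector. Jantzen's theorem \cite{Jan,FSS} states that
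\[
\sum_{\xi\in P^\sigma}\tr(\sigma\mid V_\mu[\xi])\,e^\xi=\chi_\mu^\sigma.
\]
For the Verma module of highest weight $\mu\in P^\sigma$, the same sum is $e^{\mu+\rho}/\sD^\sigma$.

\subsection{Ordinary modules}\label{sec:ordinary}
We consider modules for the affinization $\widehat\g$ at level $\kappa-h$, where the \emph{shifted level} $\kappa$ is a non-zero rational number. The Weyl module induced from $V_\mu$ is $\bV(\mu)$, and its simple quotient is $\bL(\mu)$. Their lowest $L_0$-degree is $\Delta_\mu=(\mu,\mu+2\rho)/2\kappa$.

We call a smooth module \emph{ordinary} if it is graded by real generalized $L_0$-eigenvalues, with finite total dimension below every bound. It is \emph{equivariant} if it comes with a linear automorphism, also written $\sigma$, which is compatible with $\sigma$ on $\widehat\g$ and satisfies $\sigma^r=1$. Highest weight modules with $\sigma$-fixed highest weight are made equivariant by fixing the highest weight vector. The \emph{twining character} of an equivariant module records the traces of $\sigma$ on its $\sigma$-fixed weight spaces, in each degree.

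We shall repeatedly use the following \emph{reduction step}. Let $U$ be the lowest degree space of an equivariant ordinary module $M$, and let $\bV(U)$ be the module induced from $U$. Then the kernel and the cokernel of $\bV(U)\to M$ begin in strictly higher degree. Lowest degrees always lie in the discrete set $\{\Delta_\mu\}$. By iterating, we write the twining character of $M$ as a linear combination of those of the $\bV(\mu)$, $\mu\in P^\sigma_+$. If the coefficients are $a_\mu$, we put
\[
[M]_\sigma=\sum_\mu a_\mu\chi^\sigma_\mu,
\]
and we drop the subscript if $\sigma=1$. For $\kappa<0$ we have $\Delta_\mu\le0$, so the iteration stops and the sum is finite. In this case the ordinary modules form the finite length category $\mathcal O_\kappa$ of \cite{KL}.

\subsection{Characters of simple modules}\label{sec:KT}
Let $\kappa=\pm p/p'$. For $a\in\frac1pP$ and $b\in\frac1{p'}P$, let $\Lambda(a,b)$ be a weight of shifted level $\kappa$ whose finite part satisfies
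\[
\overline\Lambda+\rho=\kappa p'(a-b).
\]
We suppress $\delta$-components, which are determined within a block by the finite parts.

Since $p,p'$ are coprime, the integral real roots for $\Lambda(a,b)$ are exactly the roots $\alpha+p'\varphi(b)\delta$, where $\varphi=(\alpha,\cdot)+j$ for a root $\alpha$ and $j\in\ZZ$. The pairing of this root with the $\rho$-shifted weight is $\kappa p'\varphi(a)$. The root is positive if and only if $\varphi(b^+)>0$. Its reflection fixes $b$ and reflects $a$ in the hyperplane $\varphi=0$. Thus the integral Weyl group is $W_a$ acting on $a$, with Coxeter generators given by the alcove containing $b^+$.

In these terms, the theorem of Kashiwara--Tanisaki for Verma modules $\bM(\Lambda)$ and their simple quotients $\bL(\Lambda)$ reads as follows. It allows singular weights.

\begin{thm}[{\cite[Thm.\ 1.1]{KT}}]\label{thm:KT}
Let $\kappa=-p/p'$, and let $f\in\widetilde W$ satisfy $b^+\in fA_0$. Among the alcoves whose closure contains $a$, let $fwA_0$ be the one nearest to $fA_0$. Put $a_0=(fw)^{-1}a$. Then
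\[
\ch\bL(\Lambda(a,b))=\sum_yc_w(y)\,\ch\bM(\Lambda(fya_0,b)).
\]
\end{thm}

If $a$ is strictly dominant and $fA_0$ is antidominant, then $fA_0$ lies below every root hyperplane through $a$. In that situation, the nearest alcove is the one containing $a^-$.

The next statement is the well-known Steinberg--Lusztig formula. We derive it in order to have it for all $p$, together with the expression \eqref{eq:chip}.

\begin{prop}\label{prop:steinberg}
Let $\mu$ be $p$-restricted and put $a=(\mu+\rho)/p$. Choose $d\in\sB$ with $a^-\in w_0dA_0$, and put $a_0=(w_0d)^{-1}a$. Define $\chi^{(p)}_\mu\in\ZZ[P]^W$ by
\begin{equation}\label{eq:chip}
\sD\,\chi_\mu^{(p)}=\sum_yc_{w_0d}(y)\,e^{p\,ya_0}.
\end{equation}
Then for $\kappa=-p/p'$ and $\lambda\in P_+$,
\[
[\bL(\mu+p\lambda)]=\chi^{(p)}_\mu\,\psi_p(\chi_\lambda).
\]
Moreover, $\bV(0)$ and all $\bV((p-1)\rho+p\lambda)$ are simple. In particular $\chi^{(p)}_0=1$.
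\end{prop}

\begin{proof}
The element $d$ exists because $a^-\in\Pi$. The right side of \eqref{eq:chip} is alternating by \eqref{eq:anti}, so $\chi_\mu^{(p)}$ is defined.

The highest weight of $\bL(\mu+p\lambda)$ is $\Lambda(-\lambda-a,0)$. Apply Theorem \ref{thm:KT} and then the symmetry $x\mapsto-x$, which takes $A_+$ to $A_0$. Since $(\lambda+a)^-\in t_\lambda w_0dA_0$, we get
\[
\sD\,[\bL(\mu+p\lambda)]=\sum_yc_{t_\lambda w_0d}(y)\,e^{p\,ya_0}.
\]
Theorem \ref{thm:Xi} with $f=1$, together with \eqref{eq:anti}, gives $c_{t_\lambda w_0d}=\chi_\lambda c_{w_0d}$. This proves the formula.

A non-zero proper submodule of $\bV(\nu)$ begins in a degree $\Delta_{\nu'}>\Delta_\nu$, so that $\|\nu'+\rho\|<\|\nu+\rho\|$. This is impossible for $\nu=0$. It is also impossible for $\nu=(p-1)\rho$, where linkage forces $\nu'+\rho\in pP$. Finally, Weyl's formula gives $\chi_{(p-1)\rho}\,\psi_p(\chi_\lambda)=\chi_{(p-1)\rho+p\lambda}$.
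\end{proof}

Whenever Lusztig's character formula holds, $\chi_\mu^{(p)}$ is the character of a simple module for the quantum group at $e^{\pi i/p}$. We will not need this interpretation. Since $-w_0$ is a diagram automorphism, we have
\begin{equation}\label{eq:dual}
\psi_{-1}\big(\sD\chi^{(p)}_{\mu^*}\big)=\varepsilon(w_0)\,\sD\chi^{(p)}_\mu.
\end{equation}

\section{Principal $\sW$ algebras}

Let $\sW^\kappa$ be the universal principal $\sW$ algebra of $\g$ at shifted level $\kappa$. Its Verma modules $\wM(\gamma)$ and their simple quotients $\wL(\gamma)$ are labelled by infinitesimal characters $\gamma\in(P\otimes\CC)/W$. The two conventions in use differ by $\gamma\mapsto-\gamma$. This will not matter, since $\wL(\gamma)$ and $\wL(-\gamma)$ are contragredient and have the same character.

We write $\ch=\tr q^{L_0-c/24}$, and $\eta$ for the Dedekind function. Then
\begin{equation}\label{eq:verma}
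\ch\wM(\gamma)=\frac{q^{\|\gamma\|^2/2\kappa}}{\eta(q)^\ell},\qquad
\ch\sW^\kappa=\sum_{w\in W}\varepsilon(w)\ch\wM(w\rho-\kappa\rho).
\end{equation}

\begin{thm}[{Arakawa \cite[Thms.\ 7.6.3, 7.7.1]{Ara07}}]\label{thm:arakawa}
Let $\Lambda$ have shifted level $\kappa\neq0$, and suppose that $(\overline\Lambda+\rho,\alpha)\notin\ZZ_{>0}$ for all positive roots $\alpha$ of $\g$. If $\ch\bL(\Lambda)=\sum n_{\Lambda'}\ch\bM(\Lambda')$, then
\[
\ch\wL(\overline\Lambda+\rho)=\sum n_{\Lambda'}\ch\wM(\overline{\Lambda'}+\rho).
\]
\end{thm}

Let $H$ be the usual (``$+$'') Drinfeld--Sokolov reduction, so that $\sW^\kappa=H(\bV(0))$. It is exact on ordinary modules \cite{Ara15}. The lowest degree space of $H(\bV(\mu))$ is spanned by a highest weight vector of weight $\mu+\rho-\kappa\rho$ \cite{AF}.

The automorphism $\sigma$ preserves the BRST differential. It therefore acts on $\sW^\kappa$, and on $H(M)$ for every equivariant $M$. We write $\ch_\sigma=\tr\sigma q^{L_0-c/24}$. For example, if the basic invariants of $\g$ have degrees $d_i$ and $\sigma$-eigenvalues $\zeta_i$, then
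\[
\ch_\sigma\sW^\kappa=q^{-c/24}\prod_{i=1}^{\ell}(\zeta_iq^{d_i};q)_\infty^{-1}.
\]

\begin{lem}\label{lem:DS}
If $M$ is an equivariant ordinary module with $[M]_\sigma=\sum a_\mu\chi_\mu^\sigma$, then
\[
\ch_\sigma H(M)=\ch_\sigma\sW^\kappa\cdot\sum_\mu a_\mu\,\theta_\mu^{1/\kappa}\,\qdim\chi^\sigma_\mu.
\]
\end{lem}

\begin{proof}
First let $M=\bV(U)$. By \cite[Sec.\ 4]{AF}, the BRST cohomology of $M$ lies in degree $0$ and is computed by a subcomplex with finite-dimensional conformal weight spaces. This subcomplex is freely generated from $U$ by the creation modes of the modified $\mathfrak b_-$-currents and of the ghosts $\psi^*$. It is $\sigma$-stable. As a graded space with $\sigma$-action it is $U\otimes C_-$, where $C_-$ is the corresponding complex for $\bV(0)$. The weight $\xi$ part of $V_\mu\subseteq U$ has conformal weight $\Delta_\mu-(\xi,\rho)$. The claim for $\bV(U)$ now follows from the Lefschetz formula and Jantzen's theorem.

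Both sides of the claim are additive in exact sequences. For $\kappa<0$, finitely many reduction steps finish the proof. For $\kappa>0$ and any $N$, finitely many steps leave only modules that begin in degree greater than $N$. Such a module is exhausted by a filtration whose subquotients are quotients of $\bV(\mu)$ with $\Delta_\mu>N$. Its contribution to either side lies in conformal weights at least $\min\{\Delta_\mu-(\mu,\rho)\mid\Delta_\mu>N\}$. This bound tends to infinity with $N$.
\end{proof}

\section{Coloured invariants of torus knots and their cores}

\subsection{The link}
Write $S^3$ as a union of two solid tori, whose cores $C$ and $C'$ form a positive Hopf link. Draw $K=T(p,p')$ on their common boundary, running $p$ times along $C$ and $p'$ times along $C'$. Thus $K$ is a regular fibre, and $C,C'$ are the singular fibres, of a Seifert fibration of $S^3$.

We frame all three components by the fibration. This means that $K$ has framing $pp'$, while $C$ and $C'$ have the rational framings $p'/p$ and $p/p'$. A rational framing $s$ on a component coloured by $V_\mu$ multiplies the zero-framed invariant by $\theta_\mu^{s}$.

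Let $\jones(x,z,x')$ be the Reshetikhin--Turaev invariant of $C\cup K\cup C'$ with colours $x,z,x'\in\ZZ[P]^W$, extended trilinearly. In particular, $\jones_{T(p,p')}(\lambda)=\jones(1,\chi_\lambda,1)$. Define a linear map $G$ by $G(e^v)=q^{pp'\|v\|^2/2}$, and put
\begin{equation}\label{eq:N}
N(x,z,x')=\frac1{|W|}\,G\Big(\psi_{1/p}(\sD x)\cdot z\cdot\psi_{1/p'}(\sD x')\Big).
\end{equation}

The following is the knot operator formula of \cite{LLR,LP}. For $x=x'=1$ it is the form of the Rosso--Jones formula used in \cite{Mor,Kan2}. We recall the argument.

\begin{prop}\label{prop:link}
We have $\jones(x,z,x')=N(x,z,x')/N(1,1,1)$.
\end{prop}

\begin{proof}
It suffices to check this at $q=e^{2\pi i/k}$ for all large $k$, where the Reshetikhin--Turaev TQFT is available. Its space of states on the torus is the $W$-alternating part of $\CC[P/kQ]$. The core $C$ coloured by $x$ gives the state $\sD x$. The mapping class group acts projectively, through the finite Fourier transform and through $e^a\mapsto q^{\|a\|^2/2}e^a$.

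For $\xi\in P$ and $(i,j)\in\ZZ^2$, consider the operators
\[
X_\xi^{i,j}\,e^a=q^{\,j(\xi,a)+ij\|\xi\|^2/2}\,e^{a+i\xi}.
\]
Conjugation by the two generators above permutes these operators according to the action of $SL_2(\ZZ)$ on $(i,j)$. A longitude coloured by $V_\lambda$ acts by $\sum m_\lambda(\xi)X_\xi^{1,0}$. Hence $K$ acts by $\sum m_\lambda(\xi)X_\xi^{p,p'}$.

Now put $a=\mu+\rho$ and $b=\nu+\rho$, and pair with the second core using the Hopf link formula. With zero framings on the cores, the invariant is
\[
\frac1{\qdim\sD}\sum_{\xi\in P,\,w\in W}m_\lambda(\xi)\,\varepsilon(w)\,
q^{\frac{p'}{2p}(\|a+p\xi\|^2-\|a\|^2)+(a+p\xi,\,wb)}.
\]
Multiply by $\theta_\mu^{p'/p}\theta_\nu^{p/p'}$. The exponent becomes
\[
\frac{pp'}2\Big\|\xi+\frac ap+\frac{wb}{p'}\Big\|^2-\Big(\frac{p'}{2p}+\frac p{2p'}\Big)\|\rho\|^2.
\]
So $\jones/N$ is independent of the colours. Since $\jones(1,1,1)=1$, we are done.
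\end{proof}

\subsection{The main theorem}
Fix $\kappa=-p/p'$. For $\mu,\nu\in P_+$, write
\[
\wL_{\mu,\nu}=\wL\big(\mu+\rho-\kappa(\nu+\rho)\big)
\]
for the completely degenerate simple modules. Note that $\wL_{\mu,\nu+p'\lambda}=\wL_{\mu+p\lambda,\nu}$. Every completely degenerate module is therefore covered by the next theorem.

\begin{thm}\label{thm:main}
Let $p,p'\geq1$ be coprime and let $\kappa=-p/p'$. Let $\mu$ be $p$-restricted, let $\nu$ be $p'$-restricted, and let $\lambda\in P_+$. Then
\[
\frac{\ch\wL_{\mu+p\lambda,\,\nu}}{\ch\sW^\kappa}
=\jones\big(\chi_\mu^{(p)},\,\chi_\lambda,\,\chi_\nu^{(p')}\big)\Big|_{q\to q^{-1}}.
\]
In particular, \eqref{eq:intro} holds.
\end{thm}

\begin{proof}
Put $a=(\mu+\rho)/p$ and $b=-(\nu+\rho)/p'$. Then $a^-\in\Pi$ and $b^+\in-\Pi$. Choose $d,f\in\sB$ with
\[
a^-\in w_0dA_0,\qquad b^+\in fA_0,
\]
and set $a_0=(w_0d)^{-1}a$, $b_0=f^{-1}b$ and $w=f^{-1}t_\lambda w_0d$.

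Consider $\Lambda=\Lambda(\lambda+a,b)$. We have
\[
\overline\Lambda+\rho=-\big(\mu+p\lambda+\rho-\kappa(\nu+\rho)\big).
\]
This weight is antidominant, so Theorem \ref{thm:arakawa} applies to $\Lambda$. The point $\lambda+a$ is strictly dominant, the alcove $fA_0$ is antidominant, and $(\lambda+a)^-\in fwA_0$. So Theorem \ref{thm:KT} applies with these $f$ and $w$.

Write $\overline G$ and $\overline N$ for the results of substituting $q^{-1}$ for $q$ in $G$ and $N$. The two theorems and \eqref{eq:verma} give
\[
\eta(q)^\ell\ch\wL_{\mu+p\lambda,\nu}=\sum_yc_w(y)\,\overline G\big(e^{ya_0-b_0}\big).
\]
We expand $c_w$ by Theorem \ref{thm:Xi}, writing the elements that occur as $y=y_2^{-1}t_\xi y_1$. Since $y_2$ is an isometry, $\|ya_0-b_0\|=\|y_1a_0+\xi-y_2b_0\|$. The sum above therefore equals
\begin{equation}\label{eq:three}
\frac{\varepsilon(w_0)}{|W|}\;\overline G\Big(\sum_{y_1}c_{w_0d}(y_1)e^{y_1a_0}\cdot\chi_\lambda\cdot\sum_{y_2}c_{w_0f}(y_2)e^{-y_2b_0}\Big).
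\end{equation}

By \eqref{eq:chip}, the sum over $y_1$ is $\psi_{1/p}(\sD\chi_\mu^{(p)})$. For the sum over $y_2$, observe that
\[
w_0b=(\nu^*+\rho)/p',\qquad(w_0b)^-\in w_0fA_0,\qquad(w_0f)^{-1}w_0b=b_0.
\]
Hence \eqref{eq:chip} and \eqref{eq:dual} show that this sum is
\[
\psi_{-1/p'}\big(\sD\chi^{(p')}_{\nu^*}\big)=\varepsilon(w_0)\,\psi_{1/p'}\big(\sD\chi^{(p')}_\nu\big).
\]
Thus \eqref{eq:three} is $\overline N(\chi_\mu^{(p)},\chi_\lambda,\chi_\nu^{(p')})$. On the other hand, \eqref{eq:verma} says that $\eta(q)^\ell\ch\sW^\kappa=\overline N(1,1,1)$. The theorem follows from Proposition \ref{prop:link}. For \eqref{eq:intro}, take $\mu=\nu=0$.
\end{proof}

\begin{cor}
Consider any finite union of fibres of the Seifert fibration above, framed by the fibration and coloured by finite-dimensional $\g$-modules. The invariant of its mirror image, multiplied by $\ch\sW^{-p/p'}$, is the character of a finite direct sum of completely degenerate simple modules.
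\end{cor}

\begin{proof}
Reversing an orientation dualizes a colour, and parallel regular fibres may be merged by tensoring their colours. So it is enough to consider $\jones(\chi_\mu,\chi_\lambda,\chi_\nu)$. Take a composition series of $\bV(\mu)$. By Proposition \ref{prop:steinberg}, it writes $\chi_\mu$ as a sum of terms $\chi^{(p)}_{\mu_0}\psi_p(\chi_{\mu_1})$ with $\mu_0$ restricted. The same holds for $\chi_\nu$, with $p'$ in place of $p$. From \eqref{eq:N},
\[
\jones\big(x\,\psi_p(z_1),\,z,\,x'\psi_{p'}(z_2)\big)=\jones(x,\,z_1zz_2,\,x').
\]
Decompose the middle colour into irreducible characters and apply Theorem \ref{thm:main}.
\end{proof}

\begin{rem}
Take $\g=\mathfrak{sl}_2$ and $(p,p')=(2,3)$, so that $\sW^\kappa$ is the Virasoro algebra with $c=26$. For the two-dimensional colour, the module in \eqref{eq:intro} has conformal weight $-4$. It is resolved by the Verma modules of weights $-4$, then $-1$ and $0$, then $1$. The right side of \eqref{eq:intro} is
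\[
\frac{q^{-4}-q^{-1}-1+q}{1-q}=q^{-4}+q^{-3}+q^{-2}-1,
\]
which is the un-normalized Jones polynomial of a framed trefoil. In general, the isotopy between $T(p,p')$ and $T(p',p)$ corresponds to the Feigin--Frenkel duality $\sW^\kappa\cong\sW^{1/\kappa}$.
\end{rem}

\section{Non-simply-laced colours}

We now bring in $\sigma$. The point to be proved is that the Frobenius pullback acts on twining characters by the Adams operation of $\g_\sigma$. Below, $\doteq$ denotes equality up to a non-zero scalar. By Schur's lemma, two equivariant structures on a simple module give the same class up to $\doteq$.

\begin{prop}\label{prop:frob}
For $\kappa=-p/p'$ and $\lambda\in P_+^\sigma$, we have $[\bL(p\lambda)]_\sigma=\psi_p(\chi^\sigma_\lambda)$.
\end{prop}

\begin{proof}
The coefficient of $\chi^\sigma_{p\lambda}$ is $1$ on both sides. So it suffices to prove the claim up to $\doteq$.

\smallskip
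\emph{Step 1: sufficiently negative levels.} We use the following properties of the Kazhdan--Lusztig tensor product $\fus$ on $\mathcal O_\kappa$ \cite{KL}. Here $D$ denotes the contragredient.
\begin{enumerate}
\item[(a)] $\Hom(M\fus M',DM'')$ is naturally dual to the space of coinvariants of $M\otimes M'\otimes M''$ on the three-pointed sphere.
\item[(b)] For three induced modules, these coinvariants are the $\g$-coinvariants of the tensor product of the inducing modules.
\item[(c)] The product of two Weyl modules has a Weyl filtration.
\item[(d)] If $\kappa$ is less than a constant depending only on $\g$, then $\mathcal O_\kappa$ is rigid. In particular, $\fus$ is exact.
\end{enumerate}
Assume that $\kappa$ is as in (d). Coinvariants are functorial for automorphisms of $\g$. Hence, by (a), a product of equivariant modules is equivariant.

Let $M=\bV(U)\fus\bV(U')$. By (c), $M$ is free over the enveloping algebra of $\g_-=t^{-1}\g[t^{-1}]$. So $[M]_\sigma$ is the twining character of the $\g$-module $M/\g_-M$. For every finite-dimensional $U''$, (a) and (b) give natural isomorphisms
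\[
\Hom_\g\big(M/\g_-M,\,(U'')^*\big)\cong\Hom\big(M,\,D\bV(U'')\big)\cong\Hom_\g\big(U\otimes U',\,(U'')^*\big).
\]
Thus $M/\g_-M\cong U\otimes U'$, compatibly with $\sigma$. We have shown that $[\,\cdot\,]_\sigma$ is multiplicative on induced modules. By exactness and the reduction step, it is multiplicative on all equivariant modules.

Let $\mu\in P^\sigma_+$ be $p$-restricted. Multiplicativity for $\sigma=1$ and Proposition \ref{prop:steinberg} show that $\bL(\mu)\fus\bL(p\lambda)$ has the character of the simple module $\bL(\mu+p\lambda)$. The two modules are therefore isomorphic, and
\[
[\bL(\mu)]_\sigma\,[\bL(p\lambda)]_\sigma\doteq[\bL(\mu+p\lambda)]_\sigma.
\]
For $\mu=(p-1)\rho$, the first and last modules here are Weyl modules. Weyl's formula for $\g_\sigma$ then gives
\[
[\bL(p\lambda)]_\sigma\doteq\chi^\sigma_{(p-1)\rho+p\lambda}\big/\chi^\sigma_{(p-1)\rho}=\psi_p(\chi^\sigma_\lambda).
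\]
Consequently, for every $p$-restricted $\mu\in P_+^\sigma$,
\begin{equation}\label{eq:twSt}
[\bL(\mu+p\lambda)]_\sigma\doteq[\bL(\mu)]_\sigma\,\psi_p(\chi^\sigma_\lambda).
\end{equation}

\smallskip
\emph{Step 2: all levels.} Put $a=\rho/p$. For a large integer $k$, put $p_1=p+kp'$ and $\kappa_1=-p_1/p'=\kappa-k$. We take $k$ so large that Step 1 applies to $\kappa_1$, and that some point $a_1=j\rho/p_1$ with $j\in\ZZ$ lies in the open alcove containing $a^-$. Then $\mu_1=(j-1)\rho$ is $p_1$-restricted and $\sigma$-fixed. We write $\bL_1$ for simple modules of shifted level $\kappa_1$.

Let $T$ be the translation functor \cite[Sec.\ 3]{KT} from the regular block of $\bL_1(\mu_1+p_1\lambda)$ to the block of $\bL(p\lambda)$. It is given by tensoring with an integrable simple module $I$ of level $k$ and projecting. It is exact. For $y\in W_a$, it takes the Verma module with $\overline\Lambda+\rho=p_1\,y(\lambda+a_1)$ to the one with $\overline\Lambda+\rho=p\,y(\lambda+a)$. Since $\lambda+a_1$ and $(\lambda+a)^-$ lie in the same alcove, Theorem \ref{thm:KT} shows that
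\[
T\,\bL_1(\mu_1+p_1\lambda)\cong\bL(p\lambda).
\]

The highest weight of $I$ is $\sigma$-fixed, so $T$ takes equivariant modules to equivariant modules. We claim that it preserves the standard equivariant structure of a $\sigma$-fixed Verma module. Indeed, the new highest weight vector is, modulo a submodule, the tensor product of the old one with an extremal vector of $I$ of $\sigma$-fixed weight. That extremal vector is obtained from the highest weight vector of $I$ by applying operators $\prod_{i\in O}f_i^{\,n}$, where the $f_i$ are Chevalley generators and $O$ is a $\sigma$-orbit of nodes. The $f_i$ in one orbit commute, so the vector is fixed by $\sigma$. This proves the claim.

The equivariant Grothendieck group of the source block is spanned by two kinds of classes. The first are $\sigma$-fixed Verma modules, with $\sigma$ rescaled by a root of unity. The second are direct sums of $r$ Verma modules which $\sigma$ permutes cyclically. For $r>1$ the latter have zero twining character, both before and after applying $T$. It follows that $\sD^\sigma[TM]_\sigma$ is obtained from $\sD^\sigma[M]_\sigma$ by the substitution
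\[
e^{p_1(\xi+ya_1)}\longmapsto e^{p(\xi+ya)}\qquad(\xi\in\lambda+Q,\ y\in W_a).
\]

The same holds with $0$ in place of $\lambda$. In that case the substitution takes $\sD^\sigma[\bL_1(\mu_1)]_\sigma$ to a non-zero multiple of $\sD^\sigma[\bL(0)]_\sigma=\sD^\sigma$. For our $\lambda$, it therefore takes $\sD^\sigma[\bL_1(\mu_1)]_\sigma\,\psi_{p_1}(\chi^\sigma_\lambda)$ to a non-zero multiple of $\sD^\sigma\psi_p(\chi^\sigma_\lambda)$. Now \eqref{eq:twSt} at level $\kappa_1$ finishes the proof.
\end{proof}

Write $\jones^\sigma_{T(p,p')}(\lambda)$ for the invariant with colouring Lie algebra $\g_\sigma$.

\begin{thm}\label{thm:twining}
Let $p,p'\ge1$ be coprime, let $\kappa=-p/p'$, and let $\lambda\in P^\sigma_+$. Let $\sigma$ act on the simple module $\wL_{p\lambda,0}$ fixing the highest weight vector. Then
\[
\jones^\sigma_{T(p,p')}(\lambda)\big|_{q\to q^{-1}}=\frac{\ch_\sigma\wL_{p\lambda,0}}{\ch_\sigma\sW^\kappa}.
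\]
\end{thm}

\begin{proof}
Write $\psi_p(\chi^\sigma_\lambda)=\sum a_\mu\chi^\sigma_\mu$. The Rosso--Jones formula \cite{RJ,Mor} is
\[
\jones^\sigma_{T(p,p')}(\lambda)=\sum_\mu a_\mu\,\theta_\mu^{p'/p}\,\qdim\chi^\sigma_\mu.
\]
Quantum dimensions are invariant under $q\to q^{-1}$. So Proposition \ref{prop:frob} and Lemma \ref{lem:DS} give the stated identity with $H(\bL(p\lambda))$ in place of $\wL_{p\lambda,0}$.

It remains to see that these two modules are isomorphic. The case $\sigma=1$ of what we have just proved, together with Theorem \ref{thm:main}, shows that they have the same character. In particular, the highest weight vector of $H(\bV(p\lambda))$ survives in its quotient $H(\bL(p\lambda))$. So $\wL_{p\lambda,0}$ is a subquotient of $H(\bL(p\lambda))$, and equality of characters forces an isomorphism.
\end{proof}

\section{Limits}

At negative level, the lowest terms of the character correspond to the \emph{leading} terms of $\jones$. To study the trailing terms we pass to $\kappa=+p/p'$. Throughout this section $p,p'\ge h$, so that $\rho/p$ and $\rho/p'$ lie in the open alcove $A_+$.

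\subsection{Weight multiplicities}
We need the following statement, conjectured in \cite[Sec.\ 5]{Kan2}.

\begin{lem}\label{lem:mult}
Let $\lambda\neq0$ be a dominant weight of any simple Lie algebra, with root lattice $Q$, and let $\xi,\xi'\in\lambda+Q$. Then $m_{n\lambda}(\xi)/m_{n\lambda}(\xi')\to1$ as $n\to\infty$ with $n\lambda\in\lambda+Q$.
\end{lem}

\begin{proof}
Under the Cartan product, $R=\bigoplus_nV_{n\lambda}$ is a finitely generated domain, graded by $n$ and by weight. Each weight component of $R$ is a finitely generated module over the finitely generated subalgebra of weight $0$. Hence $m_{n\lambda}(\xi')$ is a quasi-polynomial in $n$ for large $n$.

Any fixed weight occurs in $V_{n\lambda}$ for all large $n$ such that $n\lambda$ lies in its coset modulo $Q$ \cite[Sec.\ 4.2]{Kan2}. So we may choose a multiple $k$ of the period such that $k\lambda\in Q$ and both of $\pm(\xi-\xi')$ are weights of $V_{k\lambda}$. Multiplication by non-zero vectors of these weights is injective. Therefore
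\[
m_{(n-k)\lambda}(\xi')\le m_{n\lambda}(\xi)\le m_{(n+k)\lambda}(\xi').
\]
On each allowed residue class modulo $k$, the function $n\mapsto m_{n\lambda}(\xi')$ is eventually a non-zero polynomial. Dividing by it gives the result.
\end{proof}

\subsection{The limit in all types}
Let $\omega$ be zero or a minuscule weight of $\g$, and put
\[
\wL^+_\omega=\wL\big((p-h)\omega+\rho-\kappa\rho\big).
\]
This is a module for the minimal model, that is, for the simple quotient of $\sW^\kappa$ \cite{Ara15b}. The minimal model itself is $\wL_0^+$. We write $\overline{\ch}_\sigma$ for $\ch_\sigma$ divided by its trailing monomial.

\begin{thm}\label{thm:limits}
Let $p,p'\ge h$ be coprime and let $\kappa=p/p'$. Let $0\ne\lambda\in P_+^\sigma$, and let $\omega$ be the zero or minuscule weight of $\g$ in $\lambda+Q$. Then, coefficientwise,
\[
\lim_{\substack{n\to\infty\\ n\lambda\in\lambda+Q}}\widehat\jones^{\,\sigma}_{T(p,p')}(n\lambda)=\frac{\overline{\ch}_\sigma\,\wL^+_\omega}{\overline{\ch}_\sigma\,\sW^\kappa}.
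\]
\end{thm}

\begin{proof}
Put $\widetilde W^\sigma=W^\sigma\ltimes P^\sigma$ and $W_a^\sigma=W^\sigma\ltimes Q^\sigma$, and extend $\varepsilon^\sigma$ trivially over translations. The formula of Proposition \ref{prop:link} with $x=x'=1$ holds for every simple Lie algebra \cite[Sec.\ 4.1]{Kan2}. After reindexing, it reads
\begin{equation}\label{eq:S}
\jones^\sigma_{T(p,p')}(\lambda)=\frac{S_\lambda}{S_0},\qquad
S_\lambda=\sum_{y\in\widetilde W^\sigma}\varepsilon^\sigma(y)\,m^\sigma_\lambda(y0)\,G\big(e^{y(\rho/p)-\rho/p'}\big).
\end{equation}

Let $\tau\in\widetilde W$ be the element with $\tau A_+=A_+$ and $\tau0=\omega$. By uniqueness, $\omega$ and $\tau$ are $\sigma$-fixed. Since $\tau$ fixes $\rho/h$, its linear part takes $\rho$ to $\rho-h\omega$. Hence
\[
a:=\tau(\rho/p)=(\mu+\rho)/p,\qquad\text{where }\mu=(p-h)\omega.
\]
The elements which contribute to $S_{n\lambda}$ are of the form $y\tau$ with $y\in W_a^\sigma$.

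Both $a$ and $\rho/p'$ lie in $A_+$. If $1\ne y\in W_a$, then some root hyperplane separates $ya$ from $\rho/p'$, and reflecting $ya$ in it strictly decreases their distance. So $\|ya-\rho/p'\|$ attains its minimum only at $y=1$. The trailing coefficient of $S_{n\lambda}$ is thus $\pm m^\sigma_{n\lambda}(\omega)$. Each power of $q$ receives contributions from a finite set of $y$, independent of $n$. By Lemma \ref{lem:mult}, the limit exists, and it equals
\begin{equation}\label{eq:limit}
\frac1{S_0}\sum_{y\in W_a^\sigma}\varepsilon^\sigma(y)\,G\big(e^{ya-\rho/p'}\big)
\end{equation}
divided by its trailing monomial.

Now consider $\bL(\mu)$. Its highest weight is $\sigma$-fixed, and it is regular and dominant for its integral Weyl group. By Naito's twining version of the Kac--Wakimoto formula \cite{Nai}, its twining character is the alternating sum of those of Verma modules, over the $\sigma$-fixed subgroup of the integral Weyl group. That is,
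\[
\sD^\sigma[\bL(\mu)]_\sigma=\sum_{y\in W_a^\sigma}\varepsilon^\sigma(y)\,e^{p\,ya}.
\]
Weyl's formula gives, for $\nu\in P^\sigma_+$,
\[
\theta_\nu^{p'/p}\qdim\chi^\sigma_\nu=\frac1{S_0}\sum_{w\in W^\sigma}\varepsilon^\sigma(w)\,G\big(e^{w(\nu+\rho)/p-\rho/p'}\big).
\]
So Lemma \ref{lem:DS} identifies \eqref{eq:limit} with $\ch_\sigma H(\bL(\mu))/\ch_\sigma\sW^\kappa$.

For $\sigma=1$, this shows that $H(\bL(\mu))$ has the character of $\wL_\omega^+$, which is recorded in \cite[Sec.\ 3]{Kan2}. As in the proof of Theorem \ref{thm:twining}, the two modules are then isomorphic.
\end{proof}

\begin{rem}
For $\sigma=1$ this is the limit theorem of \cite{Kan2}, with its hypothesis on multiplicities removed. For $\sigma\ne1$, the limits were computed there for $\lambda$ in the root lattice and for large $p,p'$, under the same hypothesis, but were not identified with characters.

As an example, take $\g_\sigma=\mathrm B_2$, so that $\g=\mathrm A_3$, and take $T(4,5)$. The minimal model is trivial. For every non-zero $\lambda$ in the root lattice, the limit is
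\[
(q^2;q)_\infty(-q^3;q)_\infty(q^4;q)_\infty.
\]
The sign in the middle factor is the eigenvalue of $\sigma$ on the generator of weight $3$.
\end{rem}

\subsection{Finite colours at positive level}
Let $\sigma=1$. In this subsection only, lengths and Kazhdan--Lusztig polynomials are taken with respect to $A_+$. For $z\in\widetilde W$, put $\gamma_z=p\,z(\rho/p)-\kappa\rho$.

\begin{prop}\label{prop:positive}
For all $\lambda\in P_+$,
\[
\ch\sW^\kappa\cdot\jones_{T(p,p')}(\lambda)=\sum_{z}n_z(\lambda)\ch\wL(\gamma_z),\qquad
n_z(\lambda)=\sum_{y\le z}\varepsilon(y)P_{y,z}(1)\,m_\lambda(y0).
\]
Here $z$ runs over the shortest elements of the double cosets $W\backslash\widetilde W/W$, and the coefficients do not depend on $p,p'$. The only term with $\len(z)=0$ is $\pm m_\lambda(\omega)\ch\wL_\omega^+$. If $\len(z)>0$ and $\lambda\neq0$, then $n_z(n\lambda)/m_{n\lambda}(\omega)\to0$ as $n\to\infty$ with $n\lambda\in\lambda+Q$.
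\end{prop}

\begin{proof}
By \eqref{eq:verma} and \eqref{eq:S}, the left side is $\sum_y\varepsilon(y)m_\lambda(y0)\ch\wM(\gamma_y)$. The weights $\Lambda_y=\Lambda(y(\rho/p),\rho/p')$ are regular, and they are dominant when $\len(y)=0$. The positive level case of \cite[Thm.\ 1.1]{KT} states that
\[
\ch\bM(\Lambda_y)=\sum_{z\ge y}P_{y,z}(1)\ch\bL(\Lambda_z).
\]
No root of $\g$ is integral for these weights. By Theorem \ref{thm:arakawa}, the same relation holds between $\wM(\gamma_y)$ and the $\wL(\gamma_z)$. This gives the expansion, summed over all $z\in\widetilde W$.

Suppose that $sz<z$ for a simple reflection $s$. Then $P_{sy,z}=P_{y,z}$, and similarly on the right. If $s\in W$, then $m_\lambda(y0)$ is also unchanged when $y$ is multiplied by $s$ on either side, so $n_z(\lambda)=0$. This leaves only the shortest double coset representatives. For any $z$ with $\len(z)>0$, the same pairing of terms gives $\sum_y\varepsilon(y)P_{y,z}(1)=0$. The last assertion now follows from Lemma \ref{lem:mult}.
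\end{proof}

So the trailing coefficient, by which one divides to form $\widehat\jones$, is the multiplicity of a minimal model module.

\section{Questions}

We close with some problems suggested by these results.

\begin{enumerate}
\item Theorem \ref{thm:main} replaces a knot polynomial by a module. Can Khovanov--Rozansky homology be recovered from $\wL_{p\lambda,0}$, for instance from a suitable filtration? This would suggest a homology of torus knots for every $\g$.

\item Theorems \ref{thm:main} and \ref{thm:twining} hold for all $p,p'$, whereas Theorem \ref{thm:limits} needs $p,p'\geq h$. When a limit exists for $p<h$, is it a combination of characters of modules for the simple quotient of $\sW^{p/p'}$?

\item The elements $z$ in Proposition \ref{prop:positive} also index the simple perverse coherent sheaves on the nilpotent cone \cite{Bez}. Is the expansion the Euler characteristic of a natural complex of $\sW^{p/p'}$-modules on which the functions on that cone act?

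\item All the links in this paper are invariant under a circle action on $S^3$. Is there an exact statement of this kind for iterated torus knots?
\end{enumerate}

\end{document}
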